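# The Bit Cost of Approximate Counting over Distributed Sliding Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A root must be able to estimate, at any time, the count of any item in a time-based sliding window over $k$ distributed streams, within $\varepsilon$ times the total count. Chan, Lam, Lee and Ting gave a deterministic algorithm using $O(\frac k\varepsilon\log\frac Nk)$ words per window, where $N$ items arrive or expire in the window. We determine the randomized cost in *bits*. For every $k\le1/\varepsilon^2$, and for large enough $N$ and window size, it is
$$\frac1\varepsilon\left(\sqrt{k\log\frac{2}{\varepsilon^2k}}+k^{1/4}\log\frac1\varepsilon\right)\log N$$
up to a factor polynomial in $\log\log\frac1\varepsilon$. To our knowledge, both the upper and the lower bound are new even when items never expire. For out-of-order streams with window size $W$ and tardiness $\tau$, both bounds are multiplied by $W/(W-\tau)$.

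## 1 Introduction

Consider a chain of $k$ bookshops. At any moment, the head office wants to know how many copies of any given title were sold in the last hour, to within 0.1% of all sales in that hour. Random sampling keeps the number of reports from the shops small. Each report, however, names a title, and the names make up nearly all of the traffic. How much of each name has to be sent?

**Motivation.** The same question arises in network monitoring, where items are addresses or flows. Monitoring costs are usually stated in words, which treats a name as indivisible. If the root needs an answer only once, batching reduces the cost to a constant number of bits per report [9]. A root that must always be ready cannot wait for a batch to fill. We measure the price of this requirement.

**Data stream models and $\varepsilon$-approximate queries.** There are $k$ remote sites, each linked to the root, and a common clock. An item with time-stamp $t$ arrives at a site during $[t,t+\tau]$, where $0\le\tau<W$. It is *live* from its arrival until it expires at time $t+W$. In-order streams have $\tau=0$. Let $c_{j,\sigma}$ be the number of live copies of item $j$ at site $\sigma$. Put $c_j=\sum_\sigma c_{j,\sigma}$, $c_\sigma=\sum_jc_{j,\sigma}$ and $c=\sum_jc_j$.

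In each time unit, arrivals and expiries come first. Each site may then signal the root with one bit, and the root exchanges messages with sites of its choice, one at a time. Both directions are charged, and a broadcast is charged $k$ times. Queries are answered without further communication.

A randomized algorithm solves *approximate counting* if, for every input fixed in advance, every time and every item $j$, the root's estimate satisfies
$$\Pr\bigl[\,|\hat c_j-c_j|\le\varepsilon c\,\bigr]\ge 2/3 .$$
Its cost is the worst-case expected communication over $W$ consecutive time units in which at most $N\ge2$ items arrive or expire. The parties share random bits. Our algorithm can reuse one random string in all its phases, so sharing it is a one-time cost.

As in [10], we assume $k\le1/\varepsilon^2$. We also take $\varepsilon$ below a suitable absolute constant. Logarithms are binary.

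**Previous works.** Chan, Lam, Lee and Ting [5] solved approximate counting deterministically with $O(\frac k\varepsilon\log\frac Nk)$ words per window. Cormode and Yi [7] reached the optimal deterministic bound $O(\frac k\varepsilon\log\frac{\varepsilon N}k)$. For out-of-order streams, the upper bound of [5] is multiplied by $W/(W-\tau)$, while their lower bound is only the maximum of this ratio and the in-order bound.

For whole streams, in which nothing expires, Huang, Yi and Zhang [10] gave a randomized algorithm using $O(\frac{\sqrt k}\varepsilon\log N)$ words. They showed that this many messages are needed, and that the saving requires two-way communication. For one-shot computation, Huang, Yi, Liu and Chen [9] use Bloom filters to achieve $O(\sqrt k/\varepsilon)$ bits. Woodruff and Zhang [12] proved a one-shot $\Omega(\sqrt k/\varepsilon)$-bit lower bound for heavy hitters.

**Our results.** Define
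$$R=\frac W{W-\tau},\qquad \Lambda=\log\frac2{\varepsilon^2k},\qquad \Psi=\frac1\varepsilon\Bigl(\sqrt{k\Lambda}+k^{1/4}\log\frac1\varepsilon\Bigr).$$
The last row of the table states Theorems 5 and 8. Both also hold for whole streams, with $R=1$.

| Setting | Upper bound | Lower bound |
|---|---|---|
| In-order window, deterministic [5, 7] | $O(\frac k\varepsilon\log\frac{\varepsilon N}k)$ words | matching |
| Whole stream, randomized [10] | $O(\frac{\sqrt k}\varepsilon\log N)$ words | $\Omega(\frac{\sqrt k}\varepsilon\log N)$ messages |
| Window, randomized (this paper) | $O(R\Psi\log N\,(\log\log\frac1\varepsilon)^3)$ bits | $\Omega(R\Psi\log N/\log\log\frac1\varepsilon)$ bits |

For $k\ge\log^2\frac1\varepsilon$ the lower bound is $\Omega(R\Psi\log N)$, with no loss. If, say, $\log^2\frac1\varepsilon\le k\le\frac1\varepsilon$, the right cost is therefore about $\sqrt{\log(1/\varepsilon)}$ bits for each message counted in [10]. We do not close the remaining $\log\log$ gap.

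Names are cheap to exchange in batches, but an item may matter on any of about $\Lambda$ time scales, and batching on every scale is expensive. In our algorithm, the root occasionally announces a bound on an item's time scale, and the sites report the item at random scales just below that bound. The variance is charged to decreases of the bound, so it telescopes. The lower bound shows that either the sites report on many scales or the root pays for such announcements.

Section 2 gives the algorithm, Section 3 the lower bound, and Section 4 two extensions.

## 2 Approximate Counting of all items

We first reduce the problem to counting a short sequence of labelled *tokens*. We then count the tokens without sending most of their labels.

### 2.1 A simple algorithm

The first lemma uses the split into arriving and expiring items from [7]. The quantity it bounds is closely related to the variability of [8].

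**Lemma 1.** *With $O(Rk\log N)$ bits per window, the parties can deterministically divide time into phases, and agree on a scale $C$ for each phase, such that:*

1. *$C/32\le1+c\le32C$ throughout the phase, and the root knows whether $c=0$;*
2. *at most $64C$ items are live at some time in the phase;*
3. *a window meets $O(R\log N)$ phases.*

*Proof.* Divide time into epochs of $W-\tau$ units. An item stays live until the end of the epoch in which it arrives. Let $F(t)$ count the arrivals so far in the current epoch, starting from $0$. Then
$$\frac{1+c(t)}{1+c(t-1)}\le\frac{1+F(t)}{1+F(t-1)}.$$
Every item that is live during a window, or just before it, arrives or expires in that window. So $F\le c\le N$ there. The total variation of $\log(1+c)$ over the window is therefore $O(R\log N)$. The same holds for each $\log(1+c_\sigma)$.

Site $\sigma$ keeps an integer $e_\sigma$ with $|e_\sigma-\log(1+c_\sigma)|<1$. It moves $e_\sigma$ by unit steps only when necessary, and reports each step. The number of steps is at most the variation plus one. The root's value $\hat c=\sum_\sigma(2^{e_\sigma}-1)$ lies in $[c/2,2c]$.

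The root keeps an integer $e$. Whenever $|e-\log(1+\hat c)|\ge4$, it resets $e$ to $\lfloor\log(1+\hat c)\rfloor$ and broadcasts the change in unary. A change of size $x\ge4$ implies that $\log(1+c)$ has moved by at least $x-3\ge x/4$ since the previous reset. The first change in a window has size $O(\log N)$. Thus the changes in a window total $O(R\log N)$.

Start a phase at every reset and at every new epoch, and put $C=2^e$. Properties 1 and 3 follow. Property 2 holds because an item that is live during a phase is live in its first or last time unit. ∎

The next step adapts the unbiased local estimates of [10] to counts that can also decrease.

> **Simple algorithm** (parameter $s$). In a phase of scale $C$, let $\Delta=\varepsilon C/s$. Site $\sigma$ draws independent uniform offsets $\xi_{j,\sigma}\in[0,1)$ and maintains
> $$r_{j,\sigma}=\lfloor c_{j,\sigma}/\Delta+\xi_{j,\sigma}\rfloor,$$
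> regarded as $0$ just before the phase. Each unit increase produces a token labelled $(j,+)$, and each unit decrease a token labelled $(j,-)$.

**Root's perspective.** If $c=0$, the root answers $0$. Otherwise $\Delta\le64\varepsilon c/s$. The tokens determine $\Delta\sum_\sigma r_{j,\sigma}$, which has mean $c_j$ and variance at most $k\Delta^2/4$.

**Communication complexity.** A change of size $x$ in $c_{j,\sigma}$ produces $x/\Delta$ tokens in expectation. By Lemma 1, a phase has at most $128s/\varepsilon$ tokens in expectation. Taking $s=64\sqrt k$ and sending every token already solves approximate counting with $O(R\frac{\sqrt k}\varepsilon\log N)$ words.

### 2.2 The full algorithm

Fix a sequence of tokens, each held by one site and carrying a $w$-bit label. Put $L=kw^3$. We assume that there are fewer than $2^hL$ tokens, where $h\ge1$ and $2^hL\le2^w$. In particular, $h\le w$.

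Our basic operation is a *lookup*: a site holds a multiset $S$ of labels, the root holds a set $H$, and the root learns the multiplicity in $S$ of each label in $H$. Hashing followed by batched verification is a standard approach to such intersections; see [4].

**Lemma 2.** *Let $|S|\le2^w$ and $z\ge\log w$. A lookup with error probability at most $2^{-3w}$ can be done at either of the following expected costs:*
$$\text{(a)}\ \ O(w+z|S|+2^{-z}|H|),\qquad\text{(b)}\ \ O(w+z|H|+2^{-z}|S|).$$

*Proof.* For (a), let $A$ be the support of $S$ and let $B=H$. For (b), swap them. The parties exchange $a=|A|$ and $b=|B|$, and stop if either is zero. They hash the labels into a range of size $w^2(a+b)$. The holder of $A$ sends its multiset of hash values, using
$$O\bigl(a\log(w(2+b/a))\bigr)=O(za+2^{-z}b)$$
bits.

For each entry, the other party says whether zero, one or several elements of $B$ have that value. Entries with several candidates are sent in full. Entries with one candidate are compared with their candidates in groups of $w$, using a $4w$-bit fingerprint per group. A group that fails is sent in full. Each label sent in full is answered with a membership bit.

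An element of $A$ collides with a different element of $B$ with probability at most $w^{-2}$, and then causes $O(w^2)$ bits. So verification costs $O(a+w)$ in expectation, and errs with probability at most $2^w2^{-4w}$. Both parties now know $A\cap B$. The site sends each multiplicity $n$ in $O(\log(2+n))=O(z+2^{-z}n)$ bits. ∎

Place a complete binary tree of height $h$ over the token sequence. A leaf has level $0$ and holds $L$ consecutive tokens. We identify each node with its block of tokens. Tokens are processed one at a time, and the root broadcasts the end of each leaf, so all sites know the current position in the tree. Set
$$d=\lfloor w/\sqrt k\rfloor,\qquad K=k(d+1),\qquad q=\frac{w}{k(d+1)^2}.$$
Then $K\ge w$, $q\le1/w$ and $kq\le w$.

Some tokens will be sampled as *landmarks*. A node *sees* label $j$ if it contains a landmark labelled $j$. For a token $p$ labelled $j$ in a completed node $B$ of level $\ell<h$, define a weight $\rho(p,B)$ as follows.

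- If $B$ sees $j$, let $\lambda(p)$ be the level of the lowest node that contains $p$ and sees $j$. Put $\rho(p,B)=1/(\ell-\lambda(p)+1)$.
- Otherwise, suppose a landmark labelled $j$ precedes $B$ inside the ancestor of $B$ at level $\min(h,\ell+d)$. Call $B$ *near* for $j$, and put $\rho(p,B)=1$.
- Otherwise call $B$ *far* for $j$, and put $\rho(p,B)=0$.

All random choices below are independent.

> **Algorithm TC (token counting).**
>
> *Arrival.* The site sends a fresh hash of the token's label, with range $w^3+1$. The token becomes a *landmark* with probability $q$, a *trigger* with probability $1/K$, and a *witness* with probability $1/w$. If it has any of these roles, the site sends the roles and the full label.
>
> *Announcement.* When a left child $B$ is completed, the root forms a set $A_B$. Each trigger $p\in B$ contributes its label with probability $\rho(p,B)$. For the right sibling $B'$, put $A_{B'}=A_B$. The root looks up this set in each site's tokens of $B$, and does the same for $B'$ when $B'$ is completed. Before $B'$ begins, it broadcasts a *filter* for $B'$: the image of $A_B$ under a fresh hash with range $w^3|A_B|$. The filter accepts every label in $A_B$, and accepts any other given label with probability at most $w^{-3}$.
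>
> *Sampling.* A token's *anchor* is the lowest right child containing it whose filter accepts its label. If there is none, the anchor is the top node. Let $a$ be the anchor's level. Below, $x\le y\le2h$ range over powers of two.
>
> - The token joins sample $(x,y)$ with probability $x/y$. It is then *due* at every level in $[a-2y,a]$ that is divisible by $x$.
> - If $a<h$, the token joins sample $(0,y)$ with probability $1/y$. It is then due at level $\max(0,a-y)$.
>
> *Report.* When a node $v$ is completed, there is one lookup for each site, sample and applicable anchor level $a$. The site uses its tokens in $v$ that have anchor level $a$ and are due at the level of $v$ in that sample. For sample $(x,y)$, the root uses the labels seen by $v$. For sample $(0,y)$, it uses the announced set of the level-$a$ ancestor of $v$.

**Lemma 3.** *On $n$ tokens, Algorithm TC sends $O(n\log^3w)$ bits in expectation. All lookups are correct with probability $1-O(2^{-2w})$.*

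*Proof.* Arrivals cost $O(n\log w)$. At most $2n/L$ nodes are completed, and each causes $O(kw^2)$ lookups and filter messages. This gives the error bound. It also shows that the additive $O(w)$ costs total $O(n)$.

A token lies in at most $d$ nodes that are near for its label. Its other weights sum to $O(\log w)$. Hence
$$\mathbb E\sum_B|A_B|=O\Bigl(\frac nK(d+\log w)\Bigr)=O\Bigl(\frac nk\log w\Bigr).$$
A filter takes $O(w+|A_B|\log w)$ bits. For the lookups in announcements, use Lemma 2(b) with $z=\log w$. Their multisets have total size at most $nh$. So announcements cost $O(n\log^2w)$.

In each of the $O(\log^2w)$ samples $(x,y)$, a token is due at most $\frac xy(\frac{2y}x+1)\le3$ times in expectation. The root's sets in all these lookups have expected total size $O(kw^2\cdot hqn)=O(w^4n)$. Lemma 2(a) with $z=4\log w$ gives cost $O(n\log^3w)$.

For sample $(0,y)$, use Lemma 2(a) with $z=y+\log w$. The multisets have expected total size at most $n/y$, and each announced set is used at most $k2^y$ times. The cost is $O(n\log w)$ for each of the $O(\log w)$ values of $y$. ∎

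**Root's perspective.** Results of lookups never affect later communication, so we analyze the estimate with exact lookups. Fix a label $j$ and a prefix of the sequence. The prefix consists of completed left children $B_1,B_2,\dots$ of levels $\ell_1>\ell_2>\cdots$, followed by fewer than $L$ tokens in the current leaf.

A token in the current leaf contributes $1$ to the estimate if its hash agrees with that of $j$, and $-w^{-3}$ otherwise. This is unbiased, with total variance at most $L/w^3=k$.

Let $F_i$ be the event $j\in A_{B_i}$. If $F_i$ occurs, the count of $j$ in $B_i$ is known exactly. Define
$$a_i=\min\bigl(\{h\}\cup\{\ell_{i'}:i'<i\text{ and }F_{i'}\text{ occurs}\}\bigr).$$
The right children strictly containing $B_i$ are exactly the siblings of $B_1,\dots,B_{i-1}$. If $F_i$ fails, the $j$-tokens of $B_i$ therefore fall into three disjoint kinds.

- A *covered* token lies in a right child $B'\subset B_i$ with $j\in A_{B'}$. These tokens are counted exactly, using the maximal such $B'$.
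- A *regular* token has anchor level $a_i$.
- Any other token is *stray*. This requires a false acceptance by one of at most $h$ filters.

The root can tell the kind of a $j$-token from its position. It estimates the number of stray tokens by $w$ times the number of stray witnesses. For regular tokens, let $y$ be the least power of two with $y\ge a_i-\ell_i$. There are three cases.

*Case 1: $B_i$ is far, or it is near and $a_i=h$.* Use $w$ times the number of regular witnesses. The variance per token is at most $w$.

*Case 2: $B_i$ is near and $a_i<h$.* Use $y$ times the number of regular tokens in sample $(0,y)$. The root knows this number, because these tokens were due at a level at most $\ell_i$ and $j$ is in their anchor's announced set. The variance per token is at most $y\le2(a_i-\ell_i)\rho(p,B_i)$.

*Case 3: $B_i$ sees $j$.* Put $\ell^{(x)}=x\lfloor\ell_i/x\rfloor$. The *class* of a regular token $p$ is the largest power of two $x\le y$ with $\lambda(p)\le\ell^{(x)}$. Estimate the size of class $x$ by $y/x$ times the number of its tokens in sample $(x,y)$.

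The root can compute this number. The level $\ell^{(x)}$ is a multiple of $x$ in $[a_i-2y,a_i]$. The lookups at this level inside $B_i$ count exactly the sampled regular tokens with $\lambda(p)\le\ell^{(x)}$. If $x<y$, the same holds for level $\ell^{(2x)}$ in the same sample, and the root subtracts the two counts.

Class $y$ contributes no variance. A token of class $x<y$ has $\ell_i-\lambda(p)+1\le2x$, so its variance is at most $y/x\le4(a_i-\ell_i)\rho(p,B_i)$.

**Lemma 4.** *With exact lookups, the estimate has mean squared error $O(kh+w^2\sqrt k)$.*

*Proof.* Given the landmarks, announced sets and filters, the errors of different tokens are independent and have mean zero. Now average over the filters. Being stray adds at most $w\cdot hw^{-3}\le1/w$ to a token's variance. In Cases 2 and 3, this is at most $\rho(p,B_i)$.

Put $\mu_i=\frac1K\sum_p\rho(p,B_i)$, where the sum is over the $j$-tokens of $B_i$. The mean squared error is at most
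$$k+5K\,\mathbb E\sum_i(a_i-\ell_i)\mu_i\mathbf 1[\neg F_i]+w\,\mathbb E\,n_{\rm near}+w\,\mathbb E\,n_{\rm far},\tag{1}$$
where $n_{\rm near}$ and $n_{\rm far}$ count the $j$-tokens in the two types of block in Case 1.

Fix the landmarks. The $\mu_i$ are then fixed, the events $F_i$ are independent, and $\Pr[\neg F_i]\le e^{-\mu_i}$. Therefore
$$\mu_i\Pr[\neg F_i]\le\mu_ie^{-\mu_i}\le1-e^{-\mu_i}\le\Pr[F_i].$$
The value $a_i$ depends only on earlier events, and $(a_i-\ell_i)\mathbf 1[F_i]=a_i-a_{i+1}$. It follows that
$$\mathbb E\sum_i(a_i-\ell_i)\mu_i\mathbf 1[\neg F_i]\le\mathbb E\sum_i(a_i-a_{i+1})\le h .$$
In the same way, $\mathbb E\,n_{\rm near}\le K\sum_i\Pr[a_i=h\text{ and }F_i]\le K$. If $d=0$, no block is near.

For far blocks, divide the levels into bands of $\max(d,1)$ consecutive levels. Among the blocks $B_i$ of one band, every far block precedes the first landmark labelled $j$. The expected number of $j$-tokens before that landmark is at most $1/q$. Hence $\mathbb E\,n_{\rm far}\le\lceil h/\max(d,1)\rceil/q$.

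If $d=0$, then $K=w/q=k$, and (1) is $O(kh)$. If $d\ge1$, then $K\le2w\sqrt k$ and $w/q\le4kd^2$. Since $d,h\le w$, (1) is $O(k+w^2\sqrt k)$. ∎

**Theorem 5.** *Approximate counting can be solved with $O\bigl(R\Psi\log N\,(\log\log\frac1\varepsilon)^3\bigr)$ bits per window.*

*Proof.* As in the Count-Min sketch [6], hash the items into $\lceil40/\varepsilon\rceil$ buckets. With probability at least $19/20$, other items add at most $\varepsilon c/2$ to the bucket of the queried item.

Run the simple algorithm on the buckets with $s=D\varepsilon\Psi$, where $D$ is a large constant. Feed the tokens of each phase to Algorithm TC, ordered by time and then by site. If the number of tokens exceeds $M=2560D\Psi$, abandon the phase. This has probability at most $1/20$.

Let $h$ be the least positive integer with $2^hL>M$. Choose $w=\Theta(\log(D/\varepsilon))$ large enough to hold a label and to make $2^hL\le2^w$. Since $\Psi=O(w\sqrt k/\varepsilon)$, we have $h=O(\Lambda+\log D)$.

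The root answers with $\Delta$ times the difference between the estimates for the bucket's two labels. By Lemma 4, rounding and token counting together have root-mean-square error
$$O\Bigl(\Delta\sqrt{kh+w^2\sqrt k}\Bigr)=O(\Delta\varepsilon\Psi\log D)=O\Bigl(\varepsilon c\,\frac{\log D}D\Bigr).$$
For large $D$, this error exceeds $\varepsilon c/2$ with probability at most $1/20$, and some lookup fails with probability at most $1/20$. The total failure probability is below $1/3$.

By Lemma 3, a phase costs $O(k+\Psi\log^3w)$ bits. Since $k\le\Psi$, Lemma 1 completes the proof. ∎

**Memory usage of each remote site.** Exact local counts are not needed. Suppose each site has deterministic summaries giving $\tilde c_\sigma\in[c_\sigma,1.1c_\sigma]$, and giving each bucket count within $\varepsilon'c_\sigma$. For in-order streams, the summaries used in [5] do this in $O(\frac1{\varepsilon'}\log N)$ words. Using $\tilde c_\sigma$ in Lemma 1 changes only the constants.

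Let $n_\sigma$ be the largest value of $\tilde c_\sigma$ so far in the phase. The site keeps a working count for each bucket, initially zero. It resets this count to the summary's value when the two differ by more than $4\varepsilon'n_\sigma$. At each reset, the true count has moved by at least half as much as the working count. So rounding the working counts at most doubles the bound on the number of tokens.

The added error is at most $5\varepsilon'\sum_\sigma n_\sigma=O(\varepsilon'c)$, so a small enough $\varepsilon'=\Theta(\varepsilon)$ suffices. Apart from its summaries and the shared random string, a site stores $O(\Psi)$ words of working counts, tokens and filters.

## 3 Lower bounds

Sites may have unlimited memory in this section. By taking the median of a constant number of copies, we assume that the algorithm fails with probability at most a small absolute constant $\gamma$.

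We use the direct-sum argument for internal information [3]. As in [12], we use that independent sites remain independent given the transcript. Charging each level of a time tree recalls [11], and online arrival is known to make set intersection harder in a different two-party model [1].

Write $\mathrm{TV}$ for total variation distance, and $\operatorname{hel}^2(P,Q)=1-\sum\sqrt{PQ}$ for squared Hellinger distance. The following facts are standard (see [2]). The distance $\operatorname{hel}$ is a metric. Its square is convex and does not increase under taking marginals. If $X$ is uniform on two or three values, and $P,Q$ are the laws of $\Pi$ given two of them, then
$$I(X;\Pi)=\Omega(\operatorname{hel}^2(P,Q))=\Omega(\mathrm{TV}(P,Q)^2).\tag{2}$$

### 3.1 The cost of one round

A *round* has $3^h$ time units, identified in order with the strings in $\{0,1,2\}^h$. A prefix $v$ also denotes the interval of times that begin with $v$.

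A *schedule* is a random choice of a uniform *deadline* $\theta$ and of *signal times* $s_1,\dots,s_g$, some of which may be absent. It includes any auxiliary choices used to generate them. We require two properties.

- With probability $1/2$, independently of $\theta$, the schedule is *quiet*: all signals are absent.
- Conditioned on a certain event, called *complete*, $\theta$ is still uniform and the signals are generated independently as follows. Draw a depth $a_i$ from a distribution $\nu_i$ on $\{1,\dots,h\}$. If the first $a_i$ digits of $\theta$ have the form $v1$, then $s_i$ is uniform in $v0$. Otherwise $s_i$ is absent.

The schedule has *spread* $\kappa$ if $\frac1g\sum_i\nu_i(a)\le1/\kappa$ for every $a$.

A *causal channel* turns the signals into a random record with one entry per time unit. The law of the entries before time $t$ may depend only on the signals before $t$. Let $Q$ be the law of the record when there are no signals. Let $Q_\theta$ be its law given a complete schedule with deadline $\theta$. Let $\mathrm{TV}_\theta$ be the total variation distance between them on the entries before $\theta$. The schedule has *warning cost* $\iota$ if every causal channel with $\mathbb E_\theta\mathrm{TV}_\theta\ge1/20$ has $I(\text{schedule};\text{record})\ge\iota$.

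**The input.** Let $g\le k$. After discarding at most half of the sites, we may split the sites into $g$ groups of equal size. We use $u=\lfloor\gamma/(4\varepsilon\sqrt g)\rfloor$ distinct items. In rounds $0,1,2,\dots$, items arrive in *chunks* of $1,2,4,\dots$ copies, respectively. Nothing expires during these rounds.

For each round and each item $j$, draw the following independently:

- a schedule and a uniform shift $\phi$ modulo $g$;
- for each group $n$, a uniform *owner* $o_n$ in that group and two fair bits $b_n,b_n'$;
- for each site $\sigma$, a uniform time $T_\sigma$.

If $b_n=1$, the owner receives a *signal chunk* of $j$ at time $s_{n+\phi}$, provided that signal is present. If $b'_n=1$, it receives a *noise chunk* at time $T_{o_n}$. The total count is at most $4gu$ current chunks. So the permitted error is at most $\gamma\sqrt g$ chunks.

**Lemma 6.** *If the schedule has spread $\kappa$ and warning cost $\iota$, the expected cost of each round is at least*
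$$\Omega\bigl(uk\min\{g\kappa/k,\ \iota\}\bigr)-O(k3^h).$$

*Proof.* **One link and one item.** Fix a site $\sigma$ in group $n$. Let $\Pi$ be the record of its link during the round, including the times of the messages. If the link carries $B_\sigma$ bits in expectation, then $\Pi$ has entropy $O(B_\sigma+3^h)$.

For item $j$, let $X_j$ consist of $b_n$, $b_n'$ and the times of the signal and noise chunks received by $\sigma$. Let $Y_j$ consist of all variables of item $j$ except $T_\sigma$. Let $\Xi$ consist of all the algorithm's coins and all earlier inputs, and put $Z=(\Xi,X_{<j},Y_{>j})$.

Since the items are independent, $I(X_j;\Pi\mid Y_j,Z)\le I(X_j;\Pi\mid Y,X_{<j},\Xi)$. Likewise, $I(Y_j;\Pi\mid X_j,Z)\le I(Y_j;\Pi\mid X,Y_{>j},\Xi)$. The chain rule gives
$$\sum_j\bigl[I(X_j;\Pi\mid Y_j,Z)+I(Y_j;\Pi\mid X_j,Z)\bigr]=O(B_\sigma+3^h).\tag{3}$$
Fix $j$. It suffices to show that the bracket is $\Omega(\min\{g\kappa/k,\iota\})$ on average over $\sigma$.

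Given $Z$, the other items' inputs at $\sigma$ are independent of their inputs at the other sites. By the rectangle property, the probability of a partial record $\pi$ therefore factors as $\alpha(\pi,x)\beta(\pi,y)$. Here $x$ and $y$ describe the chunks of $j$ received so far by $\sigma$ and by the other sites.

Let $\mathcal E$ be the event $b_n=b'_n=0$. Given $\mathcal E$, $Z$ and $\phi$, the record $\Pi$ is the output of a causal channel. This defines $Q$, $Q_\theta$ and $\mathrm{TV}_\theta$. Let $\bar D$ be the average of $\mathrm{TV}_\theta$ over $\sigma,Z,\phi,\theta$.

If $\bar D\ge1/10$, then at least a $1/20$ fraction of these channels have $\mathbb E_\theta\mathrm{TV}_\theta\ge1/20$. The event $\mathcal E$ is a single value of $X_j$ and has probability $1/4$. So the second term in (3) is $\Omega(\iota)$ on average, as required. Assume from now on that $\bar D<1/10$.

**What the root must learn.** Condition on the schedule of $j$ being complete. Let $\mathcal F$ consist of $\Xi$, all variables of the other items except the times $T_\sigma$, and all variables of $j$ except the bits $b_n$ and the times $s_i$. Given $\mathcal F$, the sites' inputs are independent, with $b_n$ counted as part of its owner's input. They remain independent given all link records before $\theta$.

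The set $J$ of groups whose signals are present is determined by $\mathcal F$. Put $S=\sum_{n\in J}b_n$. The root's answer at time $\theta-1$, together with $\mathcal F$, estimates $S$ within $\gamma\sqrt g$ with probability at least $1-\gamma$.

Clip both this estimate and $S$ to the interval $|J|/2\pm\gamma^{-1/4}\sqrt g$. Since $\mathbb E(S-|J|/2)^4\le g^2$, clipping changes $S$ by at most $\sqrt\gamma\,g$ in mean square. The two clipped values differ by at most $(\gamma^2+4\sqrt\gamma)g$ in mean square. Conditional independence now yields
$$\mathbb E\sum_{n\in J}\operatorname{Var}(b_n\mid\mathcal F,\text{ records before }\theta)\le12\sqrt\gamma\,g.\tag{4}$$

Restrict the term of group $n$ to the event that $n\in J$ and $b_n'=0$, which has probability $1/6$. Let $\sigma$ be the owner. Its signal lies in an interval $v0$ with $\theta\in v1$. Condition further on $Z$ and on the other sites' inputs, which cannot increase the expected variance. The other links' records are then determined by $\Pi$. Given the part $\pi$ of $\Pi$ before $\theta$, the odds of $b_n=1$ are
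$$f_v(\pi)=\frac{\mathbb E_{s\in v0}\,\alpha(\pi,s)}{\alpha(\pi,\varnothing)}.$$
The expected variance equals $\frac12\mathbb E[f_v/(1+f_v)\mid b_n=0]$. When $b_n=b_n'=0$, neither this group's owner nor its signal depth affects the record, so its law is $Q_\theta$. For small $\gamma$, (4) implies
$$\mathbb E\bigl[\mathbb E_{Q_\theta}\min(1,f_v)\bigr]\le288\sqrt\gamma\le1/10.\tag{5}$$
The outer expectation is over $\sigma,Z,\phi$, a depth $a\sim\nu_{n+\phi}$, a uniform $v$ of length $a-1$, and a uniform $\theta\in v1$.

**What the noise reveals.** Let $\mathcal N$ be the event that the schedule is quiet, $b_n'=1$ and $o_n=\sigma$. It has probability $\Omega(g/k)$. Let $P_v$ be the law of $\Pi$ given $Z$, $\mathcal N$ and $T_\sigma\in v$. Put $\delta(v)=\mathrm{TV}(P_{v0},P_{v2})$.

Before a time $\theta\in v1$, the law $P_{v2}$ coincides with $Q$, because the noise chunk has not yet arrived. On the same entries, $P_{v0}=f_vQ$ wherever $Q>0$. Hence
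$$1-\delta(v)\le\mathbb E_Q\min(1,f_v)\le\mathbb E_{Q_\theta}\min(1,f_v)+\mathrm{TV}_\theta .$$
Average as in (5). Fixing one digit of $\theta$ multiplies the mean of $\mathrm{TV}_\theta$ by at most $3$. So $\mathbb E\,\delta(v)\ge1-\frac1{10}-3\bar D\ge\frac35$.

The event $\mathcal N$ is determined by $Y_j$, and $T_\sigma$ is independent of $(Y_j,Z)$. The chain rule over the digits of $T_\sigma$, together with (2), gives
$$I(X_j;\Pi\mid Y_j,Z)\ge\Pr[\mathcal N]\,I(T_\sigma;\Pi\mid Z,\mathcal N)=\Omega\Bigl(\frac gk\sum_{a=1}^h\mathbb E_{Z,\,|v|=a-1}\,\delta(v)^2\Bigr).$$
The quantity $\delta(v)$ does not depend on $\phi$, and each depth has probability at most $1/\kappa$ in (5). On average over $\sigma$, the last sum is therefore at least $\kappa(3/5)^2$. ∎

### 3.2 Two schedules

**Uniform depths.** Let every $\nu_i$ be uniform, and let the schedule be complete whenever it is not quiet. The spread is $h$. The warning cost is $\Omega(1)$: condition on $\theta$ and apply (2) to the indicator of being quiet.

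**Staged depths.** With few sites, we make warnings more expensive by making the scale of each gap between signals hard to predict. Let $d\ge C_0\log2g$ be an integer, where $C_0$ is a large constant. Put $m=d\lceil\log2g\rceil$ and $h=g(m+d)$. Divide the digits into $g$ *stages* of $m+d$ digits each. Let $\theta_i$ be the prefix of $\theta$ consisting of the first $i$ stages.

If the schedule is not quiet, draw independent $r_1,\dots,r_g\in\{0,\dots,m\}$ with
$$\Pr[r_i\le a]=2^{(a-m)/d}.$$
As long as $r_i\ge1$, generate $s_i$ with depth $a_i=(i-1)(m+d)+r_i$. At the first $i$ with $r_i=0$, choose $s_i$ uniformly in $\theta_{i-1}$ and omit all later signals. The schedule is complete if no $r_i$ is zero.

Write $p_a=\Pr[r_i=a]$. Then
$$p_0\le\frac1{2g},\qquad p_a=(2^{1/d}-1)\Pr[r_i<a]\le\frac{\Pr[r_i<a]}d\quad(a\ge1).\tag{6}$$
The $\nu_i$ have disjoint supports, so the spread is at least $gd/2$.

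**Lemma 7.** *The staged schedule has warning cost $\Omega(d)$.*

*Proof.* Fix a causal channel, and let $I$ be the information its record carries about the schedule. For a prefix $V$ of $i$ stages, let $Q_V$ be the law of the record when only $s_1,\dots,s_i$ are supplied, drawn given $\theta\in V$ and $r_1,\dots,r_i\ge1$. This is $Q$ for $i=0$ and $Q_\theta$ for $i=g$.

Suppose $v$ extends a prefix $V$ of $i-1$ stages by $a-1$ digits, where $1\le a\le m$. Compare $Q_V$ with the law obtained by also supplying a uniform $s_i\in v0$. Let $\eta(v)$ be their squared Hellinger distance on the entries up to the end of $v1$. Write $\mathbb E_{i,a}$ for the average over such $v$, and put
$$\Gamma=\sum_{i=1}^g\sum_{a=1}^mp_a\,\mathbb E_{i,a}\,\eta(v).$$

**Bounding $\Gamma$ by the information.** Apply the chain rule to the triples $(r_i,s_i,\theta_i)$. With probability at least $1/4$, the schedule is not quiet and $r_1,\dots,r_{i-1}\ge1$. Given this event and $\theta_{i-1}$, the $i$th triple is independent of the earlier ones. So dropping them from the conditioning can only decrease the information. Next reveal $r_i$, whether $s_i$ is present, and the digits of $s_i$ in order.

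Suppose $r_i<a$ and $s_i\in v$. No later signal occurs before the end of $v$. If $s_i\in v2$, the record up to the end of $v1$ thus has law $Q_V$. By (2), the next digit of $s_i$ contributes $\Omega(\eta(v))$.

Given $V$, the probability that $r_i<a$ and $s_i\in v$ is $3^{-(a-1)}\omega(v)$, where
$$\omega(v)=p_0+\sum_{1\le r<a}p_r\,\mathbf 1[\text{digit $r$ of stage $i$ in $v$ is }0].$$
Consequently $I=\Omega\bigl(\sum_{i,a}\mathbb E_{i,a}\,\omega(v)\eta(v)\bigr)$.

Put $P=\Pr[r_i<a]$. The mean of $\omega(v)$ is at least $P/3$, and (6) gives $\sum_{1\le r<a}p_r^2\le P^2/d$. By Hoeffding's inequality, $\omega(v)\ge P/6\ge dp_a/6$ except with probability $e^{-d/18}$. Since $\eta\le1$,
$$\Gamma\le O(I/d)+ge^{-d/18}.\tag{7}$$

**Bounding the warning by $\Gamma$.** Draw $\theta$, and then a record from $Q_\theta$. Let $\pi_i$ be the part of the record before the interval $\theta_i$ begins. By causality, its law is that given by $Q_{\theta_i}$. Put $L_i=Q(\pi_i)/Q_\theta(\pi_i)$. This is a nonnegative supermartingale with $L_0=1$.

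Let $G_i$, $G_i'$ and $G_i''$ be the conditional laws of $\pi_i$ given $\pi_{i-1}$ under $Q_{\theta_i}$, $Q_{\theta_{i-1}}$ and $Q$. The conditional expected decrease from $\sqrt{L_{i-1}}$ to $\sqrt{L_i}$ is
$$\sqrt{L_{i-1}}\operatorname{hel}^2(G_i,G_i'')\le2\sqrt{L_{i-1}}\operatorname{hel}^2(G_i,G_i')+2\sqrt{L_{i-1}}\operatorname{hel}^2(G_i',G_i'').$$
We bound the two terms separately.

The laws $Q_{\theta_i}$ and $Q_{\theta_{i-1}}$ agree on $\pi_{i-1}$. So, for fixed $\theta$, the mean of $\operatorname{hel}^2(G_i,G'_i)$ is their squared distance on $\pi_i$. The first law is a mixture over $r_i=a$ with weights at most $2p_a$. Convexity gives
$$\sum_i\mathbb E\operatorname{hel}^2(G_i,G_i')\le2\Gamma .$$

For the second term, put $V=\theta_{i-1}$. Consider the affinity $\sum\sqrt{Q_VQ}$ on the entries before time $t$. It is non-increasing in $t$ and lies in $[0,1]$. For fixed $\theta$, the mean of $\sqrt{L_{i-1}}\operatorname{hel}^2(G_i',G_i'')$ is the drop of this affinity from the start of $V$ to the start of $\theta_i$. For $i=1$ this is zero. For $i>1$, the law $Q_V$ does not depend on the last $d$ digits of $V$. The drops over these $3^d$ disjoint intervals sum to at most $1$, so the average drop is at most $3^{-d}$.

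Stop the process when $L_i$ first exceeds $4$, and let $L^*$ be its final value. The two bounds give
$$1-\mathbb E\sqrt{L^*}\le\zeta,\qquad\text{where }\zeta=8\Gamma+2g3^{-d}.$$
Since $\mathbb EL^*\le1$, we get $\mathbb E(\sqrt{L^*}-1)^2\le2\zeta$. In particular, the process is stopped with probability at most $2\zeta$. Therefore
$$\mathbb E_\theta\mathrm{TV}_\theta=\mathbb E(1-L_g)^+\le2\zeta+2\sqrt{2\zeta}.$$
If the left side is at least $1/20$, then $\zeta=\Omega(1)$. For large $C_0$, the terms $g3^{-d}$ and $ge^{-d/18}$ are negligible, and (7) gives $I=\Omega(d)$. ∎

**Theorem 8.** *Suppose the universe has at least $1/\varepsilon$ items, $N\ge R^2/\varepsilon^4$ and $W-\tau\ge\varepsilon^{-1}\log N$. Every algorithm for approximate counting costs $\Omega(R\Psi\log N)$ bits if $k\ge\log^2\frac1\varepsilon$, and $\Omega(R\Psi\log N/\log2k)$ bits otherwise.*

*Proof.* Let $c_1$ be a sufficiently small constant. By discarding sites, assume $\varepsilon\sqrt k\le c_1/3$. This changes $\Psi$ by at most a constant factor. Let $h_0$ be the largest integer with $3^{h_0}\le c_1/(\varepsilon\sqrt k)$, so that $h_0=\Theta(\Lambda)$.

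Below we always have $h\le h_0$, and the minimum in Lemma 6 is $\Omega(1)$. Since $u\ge\gamma/(8\varepsilon\sqrt k)$, the term $O(k3^h)$ is negligible for small $c_1$.

If $k\ge h_0$, uniform depths with $h=h_0$ and $g=\lceil k/h\rceil$ give a cost per round of
$$\Omega(uk)=\Omega(\sqrt{k\Lambda}/\varepsilon).\tag{8}$$
Put $l=\log\frac1\varepsilon$. For $k\ge l^2$, the bound (8) is $\Omega(\Psi)$, because either $k\ge l^4$ or $\Lambda=\Theta(l)$.

For $k<l^2$, we have $h_0=\Theta(l)$ and $\Psi=\Theta(k^{1/4}l/\varepsilon)$. Put $g=\lceil\sqrt k\rceil$ and $d=\lfloor h_0/(2g\lceil\log2g\rceil)\rfloor$. If $d\ge C_0\log2g$, then Lemmas 6 and 7 give a cost per round of
$$\Omega(ukd)=\Omega\Bigl(\frac{kl}{\varepsilon g^{3/2}\log2g}\Bigr)=\Omega\Bigl(\frac{\Psi}{\log2k}\Bigr).$$
Otherwise $\sqrt k\,(\log2k)^2=\Omega(l)$. Then $k\ge h_0$ for small $\varepsilon$, and (8) is $\Omega(\Psi/\log2k)$.

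Now run $\lfloor\frac12\log N\rfloor$ rounds, with every item arriving $\tau$ units after its time-stamp. The run lasts at most $W-\tau$ units, so nothing expires during it. It uses at most $2gu\sqrt N\le\varepsilon^{-2}\sqrt N$ items.

Start such a run every $2(W-\tau)$ units, so that each begins with no live items. A window holds $\lfloor(R+1)/2\rfloor\ge R/3$ runs, with at most $N$ items in total. Summing over all their rounds proves the theorem. ∎

## 4 Extensions

**Basic counting.** Treat all items as equal in the simple algorithm. A token then takes $O(1)$ bits. So $c$ can be tracked within $\varepsilon c$, with probability $2/3$ at each time, using $O(R\frac{\sqrt k}\varepsilon\log N)$ bits per window.

**Frequent items.** The simple algorithm can also be made correct for all items at once. Put $\mu_j=c_j/\Delta$, so that $\sum_j\mu_j\le32s/\varepsilon$, and assume $s\ge256$. By Hoeffding's inequality, $\sum_\sigma r_{j,\sigma}$ differs from $\mu_j$ by more than $s/64$ with probability at most $2e^{-\Omega(s^2/k)}$.

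If $\mu_j<1$, such a deviation requires some site to have $r_{j,\sigma}=1$ while the others exceed their mean by $s/64-2$. This has probability at most $\mu_je^{-\Omega(s^2/k)}$. Summing over all items gives failure probability $O(s/\varepsilon)e^{-\Omega(s^2/k)}$, which is at most $\delta$ for a suitable $s=O(\sqrt{k\log(1/(\varepsilon\delta))})$.

Run this with error $\varepsilon/4$, both for the items and for the total count. For a threshold $\varphi$, return the items with $\hat c_j\ge(\varphi-\varepsilon/2)\hat c$. At any given time, with probability at least $1-2\delta$, the answer contains every item with $c_j\ge\varphi c$ and none with $c_j<(\varphi-\varepsilon)c$. The cost per window is
$$O\Bigl(\frac R\varepsilon\sqrt{k\log\frac1{\varepsilon\delta}}\,\log N\Bigr)\text{ words}.$$
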